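# Kobayashi's rank conjecture and Morita's criterion by a parity argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morita proved Kobayashi's rank conjecture by showing that $H(\mathfrak g,\mathfrak h)\to H(\mathfrak g,\mathfrak h^\theta)$ is injective exactly when every $\theta$-odd primitive class of $\mathfrak h$ extends to $\mathfrak g$. We give a shorter proof. One direction is a Chern–Simons argument of a few lines, and the other is a parity argument in the Weil algebra. Neither uses the Sullivan model of the pair, a spectral sequence, or the Cartan–Borel theorem on the cohomology of symmetric spaces.

## 1. Statements

Lie algebras are finite-dimensional over a field $\mathbb F$ of characteristic $0$. We use the following notation.

- If a complex $A$ carries contractions $\iota_X$ and Lie derivatives $L_X$, then $A_{\mathfrak l}$ is the subcomplex killed by both for all $X\in\mathfrak l$.
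- $C(\mathfrak a)=\Lambda\mathfrak a^*$ is the Chevalley–Eilenberg complex, and $C(\mathfrak a,\mathfrak l)=C(\mathfrak a)_{\mathfrak l}$. Their cohomologies are $H(\mathfrak a)$ and $H(\mathfrak a,\mathfrak l)$.
- $I_{\mathfrak a}=(S\mathfrak a^*)^{\mathfrak a}$, graded by twice the polynomial degree. For reductive $\mathfrak a$, $P_{\mathfrak a}\subset(\Lambda\mathfrak a^*)^{\mathfrak a}$ is the space of primitive elements.
- $\overline A=A^{>0}/(A^{>0})^2$ for a graded algebra $A$.
- $V^-$ is the $(-1)$-eigenspace of an involution $\theta$. Its elements are called *$\theta$-odd*.

**Theorem A** (Morita [M3, Theorem 4.1], with his numbering). *Let $\mathfrak g$ be reductive, let $\mathfrak h$ be reductive in $\mathfrak g$, and let $\theta$ be an involution of $\mathfrak g$ preserving $\mathfrak h$. Put $\mathfrak k=\mathfrak h^\theta$, and let $w:I_{\mathfrak h}\to H(\mathfrak g,\mathfrak h)$ be the Chern–Weil homomorphism. The following are equivalent.*

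- (i) *The natural map $i:H(\mathfrak g,\mathfrak h)\to H(\mathfrak g,\mathfrak k)$ is injective.*
- (ii) *The map $i$ is injective on the image of $w$.*
- (v) *$I_{\mathfrak h}^-\subset I_{\mathfrak g}^{>0}|_{\mathfrak h}\cdot I_{\mathfrak h}$.*
- (vi) *Restriction $\overline I_{\mathfrak g}^{\,-}\to\overline I_{\mathfrak h}^{\,-}$ is surjective.*
- (vii) *Restriction $P_{\mathfrak g}^-\to P_{\mathfrak h}^-$ is surjective.*

Morita's remaining conditions (iii), (iv) and (viii) are phrased in a Sullivan model. Section 6 states them and proves that they are equivalent to the others. Nothing else depends on that section.

**Theorem B** (Kobayashi's rank conjecture). *Let $G$ be a linear reductive Lie group with Cartan involution $\theta$. Let $H$ be a closed $\theta$-stable subgroup with finitely many components, and put $K=G^\theta$, $K_H=H^\theta$. If some compact manifold is locally modelled on $G/H$, for example a compact Clifford–Klein form, then*
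$$\operatorname{rank}G-\operatorname{rank}K\ \ge\ \operatorname{rank}H-\operatorname{rank}K_H .$$

### Previous proofs

Kobayashi posed the conjecture in 1989. The case $\operatorname{rank}G=\operatorname{rank}H$ is due to Kobayashi and Ono [K, KO].

Morita [M3] proved Theorem A and deduced Theorem B using his earlier obstruction [M1, M2]. He quotes three main results: the transgression theorem, the Cartan–Chevalley model of a reductive pair, and the Cartan–Borel theorem on symmetric pairs. He then constructs a relative Sullivan model and computes the differentials of its spectral sequence.

Tholozan [T1] independently obtained Theorem B for Clifford–Klein forms. He uses the Cartan–Borel theorem for both symmetric pairs, together with a functoriality property of it; see also [T2]. I know of no other proof of either theorem. For the present state of the existence problem, see [KMT].

### What is new

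The theorems are known, and the contribution is the proof. It is organised around the condition
$$w(I_{\mathfrak h}^-)=0. \tag{0}$$

To pass from (0) to (vii), we write down the extension of a primitive class explicitly. This replaces the computation of $\ker w$ in the Cartan–Chevalley model.

To pass from (0) to (i), we extend every form in $C(\mathfrak h,\mathfrak k)$ to a cocycle in $C(\mathfrak g,\mathfrak k)$. We do this first in a universal algebra where (0) holds. There each obstruction has the wrong sign under $\theta$, so it vanishes. This replaces the relative model, the spectral sequence and the Cartan–Borel theorem. We never determine generators of $H(\mathfrak h,\mathfrak k)$.

Beyond basic Lie theory, we quote two textbook theorems about a reductive Lie algebra $\mathfrak a$. Neither involves an involution or relative cohomology.

- **Chevalley** [B, Ch. VIII, §8]. $I_{\mathfrak a}$ is a polynomial algebra on $\operatorname{rank}\mathfrak a$ homogeneous generators.
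- **Hopf–Koszul–Samelson** [GHV, Ch. V]. $H(\mathfrak a)=(\Lambda\mathfrak a^*)^{\mathfrak a}=\Lambda P_{\mathfrak a}$, and restriction to a reductive subalgebra preserves primitive elements. Thus $P_{\mathfrak a}\cong\overline{H(\mathfrak a)}$ naturally.

The tools are classical, and we reprove what we need. They are the Weil algebra and transgression [C], the Casimir homotopy [CE], the filtration of [HS], and Chern–Simons forms [CS]. The parity argument extends É. Cartan's proof that invariant forms on a symmetric space are closed.

## 2. Standard tools

We use the following consequence of the five lemma.

**(F)** *For filtrations that are finite in each degree, a filtered chain map is a quasi-isomorphism if its associated graded map is one.*

The Weil algebra $W(\mathfrak a)$ is the free graded-commutative differential algebra on $\mathfrak a^*$, placed in degree $1$. It carries the coadjoint action $L_X$ and derivations $\iota_X$, with $\iota_X\xi=\xi(X)$ and $L_X=d\iota_X+\iota_Xd$. The curvatures $\hat\xi=d\xi-d_{C(\mathfrak a)}\xi$ are killed by every $\iota_X$. In the generators $\xi,\hat\xi$ we have
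$$W(\mathfrak a)=\Lambda\mathfrak a^*\otimes S\mathfrak a^*,\qquad d=d_{CE}+\kappa .$$
Here $d_{CE}$ is the Chevalley–Eilenberg differential with coefficients in $S\mathfrak a^*$, and $\kappa$ is the derivation with $\kappa\xi=\hat\xi$ and $\kappa\hat\xi=0$. Thus $W(\mathfrak a)_{\mathfrak a}=I_{\mathfrak a}$, with zero differential. Setting $\hat\xi=0$ gives a map of differential algebras $\pi:W(\mathfrak a)\to C(\mathfrak a)$ that commutes with $\iota_X$ and $L_X$.

Suppose a subalgebra $\mathfrak l\subset\mathfrak a$ has an $\mathfrak l$-stable complement. Inclusion and projection induce maps of differential algebras
$$r:W(\mathfrak a)\to W(\mathfrak l),\qquad j:W(\mathfrak l)\to W(\mathfrak a),\qquad rj=1.$$
They commute with $\iota_X$ and $L_X$ for $X\in\mathfrak l$.

**Lemma 1.** *The restriction $r:W(\mathfrak a)_{\mathfrak l}\to I_{\mathfrak l}$ is a quasi-isomorphism. In particular, $H(W(\mathfrak a))=\mathbb F$.*

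*Proof.* Define a map of differential algebras $W(\mathfrak a)\to\mathbb F[t,dt]\otimes W(\mathfrak a)$ by $\xi\mapsto t\xi+(1-t)jr\xi$. It commutes with $\iota_X$ and $L_X$ for $X\in\mathfrak l$, because it does so on the generators $\xi$. Integrating over $0\le t\le1$ gives a homotopy from $jr$ to the identity on $W(\mathfrak a)_{\mathfrak l}$. ∎

The lemma allows us to define the *Cartan map* $\rho:I_{\mathfrak a}^{>0}\to H^{>0}(\mathfrak a)$. Write $Q=dx$ with $x\in W(\mathfrak a)^{>0}$ and put $\rho(Q)=[\pi(x)]$. This is well defined and natural in $\mathfrak a$. It kills products, since $QQ'=d(xQ')$ and $\pi(xQ')=0$.

For $\mathfrak h\subset\mathfrak g$, fix an $\mathfrak h$-stable complement $\mathfrak m$ and put $c=\pi j:W(\mathfrak h)\to C(\mathfrak g)$. By definition $w(Q)=[c(Q)]$. Checking on the generators $\xi$ gives
$$c(x)|_{\mathfrak h}=\pi(x). \tag{1}$$

**Lemma 2** (Whitehead's lemma). *Let $\mathfrak a$ be reductive, $\mathfrak l$ a subalgebra, and $N$ a complex of finite-dimensional semisimple $\mathfrak a$-modules. Give $C(\mathfrak a,\mathfrak l;N)=(\Lambda(\mathfrak a/\mathfrak l)^*\otimes N)^{\mathfrak l}$ the total differential. Then the inclusion $C(\mathfrak a,\mathfrak l)\otimes N^{\mathfrak a}\to C(\mathfrak a,\mathfrak l;N)$ is a quasi-isomorphism.*

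*Proof.* Split $N$ into isotypic subcomplexes. On one of nontrivial type, either the Casimir element $\sum e^ae_a$ of $[\mathfrak a,\mathfrak a]$ or some central $Z\in\mathfrak a$ acts invertibly. The induced automorphism of cochains is $dh+hd$, where $h=\sum\iota_{e_a}\otimes e^a$ or $h=\iota_Z$ respectively. Both homotopies preserve relative cochains. Hence these summands are acyclic. ∎

## 3. Killing characteristic classes

Let $\mathfrak a$ be reductive. Divide a system of free homogeneous generators of $I_{\mathfrak a}$ into two lists, $y=(y_1,\dots,y_s)$ and $z=(z_1,\dots,z_q)$. Adjoin generators that make the $y_a$ exact:
$$U=W(\mathfrak a)\otimes\Lambda(u_1,\dots,u_s),\qquad du_a=y_a,\qquad \iota_Xu_a=L_Xu_a=0 .$$
Extend $\pi$ and $\kappa$ by $\pi(u_a)=\kappa(u_a)=0$.

Give $\xi$ *weight* $0$, give $\hat\xi$ weight $1$, and give $u_a$ the weight of $y_a$. Weight never exceeds degree, and $\pi$ is the projection to weight $0$. We have $d=d_0+\kappa$, where $d_0$ preserves weight and $\kappa$ raises it by one. Hence $d_0^2=\kappa^2=d_0\kappa+\kappa d_0=0$.

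**Lemma 3.** *Let $\mathfrak l\subset\mathfrak a$ be a subalgebra with an $\mathfrak l$-stable complement.*

(a) *The inclusion $C(\mathfrak a,\mathfrak l)\otimes\mathbb F[z]\to(U_{\mathfrak l},d_0)$ is a quasi-isomorphism. If $q=0$, so is $\pi:(U_{\mathfrak l},d)\to C(\mathfrak a,\mathfrak l)$.*

(b) *If every $y_a$ vanishes on $\mathfrak l$, then $y_a=db_a$ with $b_a\in W(\mathfrak a)_{\mathfrak l}$, and*
$$H(U_{\mathfrak l},d)\cong I_{\mathfrak l}\otimes\Lambda(v_1,\dots,v_s),\qquad v_a=b_a-u_a .$$

*Proof.* (a) We have $(U_{\mathfrak l},d_0)=C(\mathfrak a,\mathfrak l;N)$, where $N=S\mathfrak a^*\otimes\Lambda(u)$ with differential $u_a\mapsto y_a$. The Koszul complex $N^{\mathfrak a}=\mathbb F[z,y]\otimes\Lambda(u)$ has cohomology $\mathbb F[z]$. Lemma 2 gives the first assertion. The second follows by applying (F) to the weight filtration.

(b) The $b_a$ exist by Lemma 1. Then $U_{\mathfrak l}=W(\mathfrak a)_{\mathfrak l}\otimes\Lambda(v)$ with $dv_a=0$. Apply Lemma 1 again. ∎

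Killing all the generators gives the part of the transgression theorem that we need.

**Corollary 4.** *The Cartan map induces a natural isomorphism $\overline I_{\mathfrak a}\cong\overline{H(\mathfrak a)}\cong P_{\mathfrak a}$.*

*Proof.* Take $q=0$ and $\mathfrak l=0$. By Lemma 3, $H(\mathfrak a)$ is the exterior algebra on the classes $[\pi(v_a)]=\rho(y_a)$. ∎

Now take $\mathfrak a=\mathfrak h$ and kill only the $\theta$-odd generators. That is, choose a homogeneous eigenbasis of a graded $\theta$-stable complement of $(I_{\mathfrak h}^{>0})^2$ in $I_{\mathfrak h}^{>0}$. Let $y$ list its $\theta$-odd members and $z$ its $\theta$-fixed members. Extend $\theta$ to $U$ by $\theta u_a=-u_a$. It preserves $U_{\mathfrak k}$ and the weight, and it commutes with $d_0$ and $\kappa$.

**Proposition 5** (the parity argument). *Every $\omega\in C^n(\mathfrak h,\mathfrak k)$ equals $\pi(\tilde\omega)$ for some $d$-cocycle $\tilde\omega\in U_{\mathfrak k}$ of degree $n$.*

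*Proof.* Since $\theta=-1$ on $\mathfrak h/\mathfrak k$, it acts on $C^m(\mathfrak h,\mathfrak k)$ by $(-1)^m$. In particular, $C(\mathfrak h,\mathfrak k)$ has zero differential. The $z$'s are $\theta$-fixed and of even degree. So Lemma 3(a) gives
$$\theta=(-1)^m\quad\text{on }H^m(U_{\mathfrak k},d_0). \tag{2}$$

Put $\omega_{-1}=0$ and $\omega_0=\omega$. We construct $\omega_k\in U_{\mathfrak k}$, of degree $n$ and weight $k$, such that
$$\theta\omega_k=(-1)^n\omega_k,\qquad d_0\omega_k=-\kappa\omega_{k-1}.$$
Given $\omega_k$, the element $\kappa\omega_k$ is $d_0$-closed, because $d_0\kappa\omega_k=-\kappa d_0\omega_k=\kappa^2\omega_{k-1}=0$. It has degree $n+1$ but $\theta$-eigenvalue $(-1)^n$. By (2) it is $d_0$-exact. Choose a $d_0$-primitive of $-\kappa\omega_k$, and let $\omega_{k+1}$ be its component of weight $k+1$ and eigenvalue $(-1)^n$.

Since weight is at most degree, $\omega_k=0$ for $k>n$. The sum $\tilde\omega=\sum_k\omega_k$ is the required cocycle. ∎

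Choose $\omega\mapsto\tilde\omega$ linear, and note that $\tilde1=1$. The classical rank formula follows at once.

**Corollary 6.** *For every reductive $\mathfrak h$ with an involution $\theta$, we have $\dim\overline I_{\mathfrak h}^{\,-}=\operatorname{rank}\mathfrak h-\operatorname{rank}\mathfrak h^\theta$.*

*Proof.* The map $\omega\otimes f\mapsto\tilde\omega f$ is a chain map $C(\mathfrak h,\mathfrak k)\otimes\mathbb F[z]\to(U_{\mathfrak k},d)$. Its associated graded map for the weight is the inclusion of Lemma 3(a), so it is a quasi-isomorphism. Since $\theta$-odd polynomials vanish on $\mathfrak k$, Lemma 3(b) gives an isomorphism of graded spaces
$$C(\mathfrak h,\mathfrak k)\otimes\mathbb F[z_1,\dots,z_q]\ \cong\ I_{\mathfrak k}\otimes\Lambda(v_1,\dots,v_s).$$
As $\mathfrak k$ is reductive, the two Poincaré series have poles at $1$ of orders $q$ and $\operatorname{rank}\mathfrak k$. Hence $q=\operatorname{rank}\mathfrak k$. Finally, $\dim\overline I_{\mathfrak h}^{\,-}=s=\operatorname{rank}\mathfrak h-q$. ∎

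## 4. Proof of Theorem A

We prove two cycles of implications:
$$(0)\Rightarrow(\mathrm{vii})\Rightarrow(\mathrm{vi})\Rightarrow(\mathrm v)\Rightarrow(0),\qquad (0)\Rightarrow(\mathrm i)\Rightarrow(\mathrm{ii})\Rightarrow(0).$$
Note that an element of $C(\mathfrak g,\mathfrak h)$ of positive degree restricts to zero on $\mathfrak h$.

**(0) ⇒ (vii).** Let $Q\in I_{\mathfrak h}^-$ be homogeneous, and write $Q=dx$ in $W(\mathfrak h)$. By (0), $c(Q)=d\eta$ with $\eta\in C(\mathfrak g,\mathfrak h)$ of odd degree. Then $c(x)-\eta$ is a cocycle of $C(\mathfrak g)$. By (1) it restricts to $\pi(x)$, so $\rho(Q)$ extends to $H(\mathfrak g)$. By Corollary 4, the classes $\rho(Q)$ span $\overline{H(\mathfrak h)}^{\,-}\cong P_{\mathfrak h}^-$. Taking $\theta$-odd parts of the extensions gives (vii).

**(vii) ⇒ (vi).** This is Corollary 4.

**(vi) ⇒ (v).** Let $Q\in I_{\mathfrak h}^-$ be homogeneous. By (vi), there is $R\in I_{\mathfrak g}^-$ of the same degree with $Q-R|_{\mathfrak h}\in(I_{\mathfrak h}^{>0})^2$. This difference is $\theta$-odd, so it is a sum of products each having a $\theta$-odd factor of lower degree. Induction on the degree gives (v).

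**(v) ⇒ (0).** Let $R\in I_{\mathfrak g}^{>0}$. The cocycle $j(R|_{\mathfrak h})-R$ of $W(\mathfrak g)_{\mathfrak h}$ is killed by $r$, so it is exact by Lemma 1. Applying $\pi$ gives $w(R|_{\mathfrak h})=0$. Hence $w$ kills the ideal in (v).

**(0) ⇒ (i).** Let $U$ be as in Proposition 5. By (0), $c(y_a)=d\eta_a$ with $\eta_a\in C(\mathfrak g,\mathfrak h)$ of the same degree as $u_a$. Extend $c$ to a map of differential algebras $U\to C(\mathfrak g)$ by $c(u_a)=\eta_a$. It commutes with $\iota_X$ and $L_X$ for $X\in\mathfrak h$, and (1) still holds. Thus $c(\tilde\omega)$ is a cocycle of $C(\mathfrak g,\mathfrak k)$ that restricts to $\omega$.

We finish with the usual Leray–Hirsch argument. Consider the chain map
$$C(\mathfrak h,\mathfrak k)\otimes C(\mathfrak g,\mathfrak h)\to C(\mathfrak g,\mathfrak k),\qquad \omega\otimes\gamma\mapsto c(\tilde\omega)\wedge\gamma .$$
Write $C(\mathfrak g)=\Lambda\mathfrak h^*\otimes\Lambda\mathfrak m^*$, and filter both sides decreasingly by the degree in $\mathfrak m^*$. The part of $d$ that preserves this degree is the Chevalley–Eilenberg differential of $\mathfrak h$ with coefficients in $\Lambda\mathfrak m^*$. So the associated graded map is the inclusion
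$$C(\mathfrak h,\mathfrak k)\otimes(\Lambda\mathfrak m^*)^{\mathfrak h}\to C(\mathfrak h,\mathfrak k;\Lambda\mathfrak m^*).$$
The module $\Lambda\mathfrak m^*$ is semisimple because $\mathfrak h$ is reductive in $\mathfrak g$. Lemma 2 and (F) therefore give an isomorphism
$$H(\mathfrak h,\mathfrak k)\otimes H(\mathfrak g,\mathfrak h)\ \cong\ H(\mathfrak g,\mathfrak k). \tag{3}$$
Its restriction to $1\otimes H(\mathfrak g,\mathfrak h)$ is $i$, so $i$ is injective.

**(i) ⇒ (ii).** This is trivial.

**(ii) ⇒ (0).** Any $Q\in I_{\mathfrak h}^-$ vanishes on $\mathfrak k$, so it is exact in $W(\mathfrak h)_{\mathfrak k}$ by Lemma 1. Applying $c$ gives $i(w(Q))=0$. By (ii), $w(Q)=0$. ∎

*Remark.* The second cycle uses only that $\mathfrak h$ is reductive in $\mathfrak g$ and that $\theta$ is an involution of $\mathfrak h$. So (0), (i) and (ii) remain equivalent, and imply (3), when $\mathfrak g$ is not reductive or $\theta$ does not extend to $\mathfrak g$.

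## 5. Proof of Theorem B

Let $M$ be a compact manifold, without boundary, locally modelled on $G/H$. As in [M2], this includes the cocycle condition on the locally constant transition functions with values in $G$. The algebra $\mathfrak h$ is stable under a Cartan involution, so it is reductive in $\mathfrak g$. We first show that (i) holds, by the argument of [KO, M1, M2].

The pullbacks of $G\to G/H$ by the charts glue to a principal $H$-bundle $E\to M$. Left-invariant forms on $G$ define forms on $E$. Replacing $H$ by its identity component $H_0$ and $M$ by the finite cover $E/H_0$, we may assume that $H$ and $K_H$ are connected. We obtain a commutative square
$$\begin{array}{ccc}
H(\mathfrak g,\mathfrak h)&\xrightarrow{\ i\ }&H(\mathfrak g,\mathfrak k)\\
\downarrow&&\downarrow\\
H(M;\mathbb R)&\longrightarrow&H(E/K_H;\mathbb R).
\end{array}$$
The bottom map is an isomorphism, because the fibre $H/K_H$ is contractible. It remains to show that the left map is injective.

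Let $n=\dim\mathfrak m$, and let $\nu$ span $\Lambda^n\mathfrak m^*$. It is $\mathfrak h$-invariant, since $\mathfrak g$ and $\mathfrak h$ are unimodular. It defines a volume form on $M$, so its class in $H^n(M;\mathbb R)$ is nonzero. In particular, $d$ vanishes on $C^{n-1}(\mathfrak g,\mathfrak h)$.

Consequently $d$ is self-adjoint up to sign for the wedge pairing on $C(\mathfrak g,\mathfrak h)=(\Lambda\mathfrak m^*)^{\mathfrak h}$. This pairing is perfect by semisimplicity, so it is also perfect on cohomology. Every nonzero homogeneous class therefore divides $[\nu]$, and so has nonzero image in $H(M;\mathbb R)$.

Thus (i) holds. By Theorem A, $\dim\overline I_{\mathfrak g}^{\,-}\ge\dim\overline I_{\mathfrak h}^{\,-}$. Corollary 6, applied to $\mathfrak g$ and to $\mathfrak h$, turns this into the rank inequality. ∎

## 6. The three conditions phrased in the Sullivan model

A *transgression* for a reductive $\mathfrak a$ is a linear map $\tau_{\mathfrak a}:P_{\mathfrak a}\to I_{\mathfrak a}$ of degree $1$ with $\rho\tau_{\mathfrak a}=1$. By Corollary 4, it sends a homogeneous basis to a system of free generators. Given any transgressions $\tau_{\mathfrak g}$ and $\tau_{\mathfrak h}$, put
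$$\mathcal S(\mathfrak a,\mathfrak l)=\Lambda P_{\mathfrak a}\otimes I_{\mathfrak l},\qquad d\alpha=-\tau_{\mathfrak a}(\alpha)|_{\mathfrak l}\quad(\alpha\in P_{\mathfrak a}),\qquad dI_{\mathfrak l}=0 .$$
Let $D=\mathcal S(\mathfrak g,\mathfrak h)\otimes\mathcal S(\mathfrak h,\mathfrak k)$, with the differential on $\beta\in P_{\mathfrak h}$ changed to
$$d\beta=\tau_{\mathfrak h}(\beta)\otimes1-1\otimes\tau_{\mathfrak h}(\beta)|_{\mathfrak k}\ \in\ I_{\mathfrak h}\otimes I_{\mathfrak k}.$$
Morita's remaining conditions are as follows.

- (iii) Restriction $\mathcal S(\mathfrak g,\mathfrak h)\to\mathcal S(\mathfrak g,\mathfrak k)$ is injective on cohomology.
- (iv) It is injective on the classes represented by elements of $I_{\mathfrak h}$.
- (viii) The spectral sequence of $D$, filtered by the degree in $\mathcal S(\mathfrak g,\mathfrak h)$, collapses at $E_2$.

**(i) ⇔ (iii) and (ii) ⇔ (iv).** Take a homogeneous basis $(\alpha_a)$ of $P_{\mathfrak g}$. Form $U$ for $\mathfrak a=\mathfrak g$, killing all the generators $y_a=\tau_{\mathfrak g}(\alpha_a)$, and identify $u_a$ with $-\alpha_a$. Both $\mathfrak l=\mathfrak h$ and $\mathfrak l=\mathfrak k$ have stable complements in $\mathfrak g$, namely $\mathfrak m$ and $\mathfrak h^-\oplus\mathfrak m$. Consider
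$$C(\mathfrak g,\mathfrak l)\ \xleftarrow{\ \pi\ }\ U_{\mathfrak l}\ \xrightarrow{\ r\otimes1\ }\ \mathcal S(\mathfrak g,\mathfrak l). \tag{4}$$
The left map is a quasi-isomorphism by Lemma 3(a). The right map is one by Lemma 1 and (F), filtering by the number of $u$'s. Both are compatible with passing from $\mathfrak h$ to $\mathfrak k$, which gives the first equivalence. For $Q\in I_{\mathfrak h}$, they send the cocycle $j(Q)$ to $c(Q)$ and to $Q$, which gives the second.

**(viii) ⇔ (iii).** The term $\tau_{\mathfrak h}(\beta)\otimes1$ raises the filtration by at least $2$, so it does not affect $E_2$. By (4), applied to $(\mathfrak g,\mathfrak h)$ and to $(\mathfrak h,\mathfrak k)$,
$$E_2\cong H(\mathfrak g,\mathfrak h)\otimes H(\mathfrak h,\mathfrak k).$$
As $\beta$ runs through a homogeneous basis of $P_{\mathfrak h}$, the elements $d\beta$ are free polynomial generators of $I_{\mathfrak h}\otimes I_{\mathfrak k}$ over $I_{\mathfrak k}$. So $I_{\mathfrak h}\otimes\Lambda P_{\mathfrak h}\otimes I_{\mathfrak k}$ is a Koszul resolution of $I_{\mathfrak k}$. Consider the algebra map $D\to\mathcal S(\mathfrak g,\mathfrak k)$ that kills $P_{\mathfrak h}$ and restricts $I_{\mathfrak h}$ to $\mathfrak k$. Filtering by the exterior degree in $P_{\mathfrak g}$, (F) shows that it is a quasi-isomorphism. It extends the map in (iii).

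If the spectral sequence collapses, the edge map $H(\mathcal S(\mathfrak g,\mathfrak h))=E_2^{\bullet,0}\to H(D)$ is injective, which is (iii). Conversely, (iii) implies (i), and hence (3). Then $\dim E_2=\dim H(\mathfrak g,\mathfrak k)=\dim E_\infty<\infty$, so all differentials from $E_2$ on vanish. ∎

This proves the equivalence of all eight conditions of [M3, Theorem 4.1].
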